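# Isospin bounds on the isoscalar $K\bar K$ $S$ wave in $D^0\to K_S^0K^+K^-$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The difference between the near-threshold $K^+K^-$ and $\bar K^0K^+$ spectra in $D^0\to K^0_SK^+K^-$ has been taken as model-independent evidence for the $f_0(980)$. We show that this difference alone is not sufficient, since every Dalitz distribution is compatible with a vanishing isoscalar $S$ wave near threshold. The rate of $D^+\to K_S^0K_S^0K^+$ removes this freedom. From isospin and Bose symmetry we derive a lower bound on the isoscalar amplitude and prove that it is optimal for these inputs. With spectra estimated from published results, a purely isovector threshold enhancement would require ${\rm Br}(D^+\to K_S^0K_S^0K^+)\ge(4.5\pm0.6)\times10^{-3}$, against a measured $(2.54\pm0.13)\times10^{-3}$. Two further inequalities show that the 2005 *BABAR* model and the BESIII models, which omit the $f_0(980)$, exceed the measured rate of $D^+\to K_S^0K_S^0K^+$ or $D^0\to3K_S^0$ by a factor larger than four. We also identify a $W$-exchange term, required by isospin, that is missing from the factorization analysis. The inequalities are exact for Cabibbo-favored amplitudes in the isospin limit.

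## I. INTRODUCTION

The decay $D^0\to K_S^0K^+K^-$ is used to measure charm mixing [1,2] and the CKM angle $\gamma$ [3]. About half of its rate comes from the $\phi(1020)$ and most of the rest from the $K\bar K$ $S$ wave. The isospin content of this $S$ wave is unsettled, because the $f_0(980)$ and $a_0(980)^0$ have similar shapes above the $K\bar K$ threshold.

The *BABAR* Collaboration found the $K^+K^-$ and $\bar K^0K^+$ spectra to have nearly the same shape and left the $f_0(980)$ out of its models [2–4]. The BESIII analysis [5] omits it too. On the other hand, the $f_0(980)$ is seen in $D^0\to K_S^0\pi^+\pi^-$ [6], so coupled-channel models lead one to expect it here. Maiani, Polosa and Riquer [7] showed in a pole model that similar spectra do not exclude it. They also pointed out that $f_0$–$a_0$ interference can suppress the decay into three neutral kaons.

Dedonder, Kamiński, Leśniak and Loiseau [8] studied a larger *BABAR* sample and found that the two spectra differ. They concluded that the $f_0(980)$ is required independently of any model. This argument gives no size for the isoscalar amplitude. Their fits, in a factorization approach, give isoscalar fractions that depend strongly on the parametrization.

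Here we replace the comparison of shapes by a quantitative and optimal inequality. The additional information is in the branching fractions of $D^+\to K_S^0K_S^0K^+$ and $D^0\to3K_S^0$ [9]. Isospin relations of the kind we use are standard; see Ref. [10] for $B\to KKK$ and Ref. [11] for charm decays. We claim no novelty for the sum rule itself. To our knowledge the bounds derived from it, and their application to these decays, are new.

Section II gives the isospin structure of the amplitudes, and Sec. III derives the bound near threshold. Section IV evaluates it and tests published models. Conclusions are in Sec. V. The appendices contain the numerical inputs, which come from published numbers and elementary quadrature. No event sample is refitted.

## II. THE $D\to\bar K\bar KK$ AMPLITUDES IN THE ISOSPIN LIMIT

We keep the Cabibbo-favored transition $c\to su\bar d$ and use common masses $M$ for the $D$ mesons and $m$ for the kaons. Corrections are discussed in Sec. IV A.

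Particles 1 and 2 are antikaons and particle 3 is the kaon. The invariants $s_i=(p_j+p_k)^2$ satisfy $s_1+s_2+s_3=M^2+3m^2$. The operator $P$ exchanges $s_1$ and $s_2$. We write $\langle f\rangle$ for the uniform average over the Dalitz plot and $\|f\|^2=\langle|f|^2\rangle$. The part of $\|f\|^2$ that comes from a region $R$ is $\|f\|_R^2$.

### A. Sum rule

The three amplitudes are

$$
a=A(D^0\to\bar K^0_1K^-_2K^+_3),\quad
b=A(D^0\to\bar K^0_1\bar K^0_2K^0_3),\quad
c=A(D^+\to\bar K^0_1\bar K^0_2K^+_3).
\tag{1}
$$

Bose symmetry gives $Pb=b$ and $Pc=c$. In $a$, the variables $s_1$ and $s_2$ are the squared $K^+K^-$ and $\bar K^0K^+$ masses.

The weak Hamiltonian has $I=I_3=1$, so it commutes with the isospin raising operator $I_+$. We choose the phases

$$
I_+|D^0\rangle=-|D^+\rangle,\qquad I_-|\bar K^0\rangle=-|K^-\rangle,\qquad I_-|K^+\rangle=|K^0\rangle .
$$

The matrix element of $[I_+,H_{\rm eff}]=0$ between $D^0$ and $\bar K^0\bar K^0K^+$ then gives

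$$
a+Pa=b+c .
\tag{2}
$$

There is no other constraint. To see this, label the light flavors in $(c\bar q_l)\to(s\bar q_i)(s\bar q_j)(q_k\bar s)$, and let $\tau_{ki}=\delta_{ku}\delta_{id}$ represent the weak current. For arbitrary functions $\alpha$ and $\beta$, the amplitude

$$
\alpha\,\tau_{ki}\delta_{jl}+\beta\,\tau_{li}\delta_{jk}
+(P\alpha)\,\tau_{kj}\delta_{il}+(P\beta)\,\tau_{lj}\delta_{ik}
\tag{3}
$$

is isospin covariant and Bose symmetric. It gives $a=\alpha+\beta$, $b=\beta+P\beta$ and $c=\alpha+P\alpha$. Any $a$ and any symmetric $c$ are therefore obtained with $\alpha=c/2$ and $\beta=a-c/2$.

### B. Rates

We normalize $\|a\|=1$. Each $K_S^0$ brings a factor $1/\sqrt2$ into the amplitude. Apart from these factors, the $3K_S^0$ amplitude is the sum $t$ of $b$ over the three choices of the particle that is a $K^0$. Including the factors for identical particles, the widths into $K_S^0K^+K^-$, $K_S^0K_S^0K^+$ and $3K_S^0$ are in the ratio $\frac12:\frac18\|c\|^2:\frac1{48}\|t\|^2$. Hence

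$$
r_+\equiv\frac{2\,\Gamma(D^+\to K_S^0K_S^0K^+)}{\Gamma(D^0\to K_S^0K^+K^-)}=\frac{\|c\|^2}{2},
\qquad
r_0\equiv\frac{\Gamma(D^0\to3K_S^0)}{\Gamma(D^0\to K_S^0K^+K^-)}=\frac{\|t\|^2}{24}.
\tag{4}
$$

The three branching fractions are $(4.51\pm0.17)\times10^{-3}$ [5], $(2.54\pm0.13)\times10^{-3}$ and $(7.21\pm0.55)\times10^{-4}$ [9]. With the $D^0$ and $D^+$ lifetimes, 410.3 fs and 1033 fs [12], we find

$$
r_+=0.447\pm0.028,\qquad r_0=0.160\pm0.014 .
\tag{5}
$$

### C. Isoscalar and isovector amplitudes

With our phases the isoscalar pair is $(K^-K^++\bar K^0K^0)/\sqrt2$. The amplitude $a$ thus splits into the parts in which the pair (23) has isospin 0 and 1:

$$
\mathcal A_0=\frac{a+b}{2}=a+\frac{Pa-c}{2},\qquad
\mathcal A_1=\frac{a-b}{2}=\frac{c-Pa}{2}.
\tag{6}
$$

These definitions involve no model.

In an isobar model one writes instead

$$
a=F_0(s_1)+F_1(s_1)+G(s_2)+\dots
\tag{7}
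$$

Here $F_0$, $F_1$ and $G$ are the isoscalar, neutral isovector and charged isovector $S$-wave terms. The dots stand for $K\bar K$ isobars with $L>0$. The two neutral terms have the opposite relative sign in the $\bar K^0K^0$ channel. Bose symmetry and Eq. (2) then give

$$
\begin{aligned}
b&=(F_0-F_1)(s_1)+(F_0-F_1)(s_2)+\dots,\\
c&=(G+2F_1)(s_1)+(G+2F_1)(s_2)+\dots
\end{aligned}
\tag{8}
$$

Adding a constant $\lambda$ to $F_0$ and $F_1$ and $-2\lambda$ to $G$ changes none of $a$, $b$, $c$. This is a zero mode of the type studied in Ref. [13]. The fit fraction of $F_0$ is therefore defined only after line shapes have been chosen, whereas $\mathcal A_0$ is unambiguous.

## III. NEAR THRESHOLD BOUND ON THE ISOSCALAR $S$ WAVE

Let $R$ be the strip $s_1<\sigma$, with

$$
\sigma\le m(M+m)=(1.081\ {\rm GeV})^2 .
\tag{9}
$$

Its mirror image $PR$ is the strip $s_2<\sigma$. The two are disjoint. Indeed, a common point would have $s_3>M^2+3m^2-2m(M+m)=(M-m)^2$, which is beyond the kinematic limit.

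We denote by $a_S$, $a'_S$, $c_S$ and $\mathcal A_0^S$ the $S$-wave projections of $a$, $Pa$, $c$ and $\mathcal A_0$, that is, their averages over the helicity angle at fixed $s_1$. The functions $|a_S|^2$ and $|a'_S|^2$ are the phase-space-corrected $K^+K^-$ and $\bar K^0K^+$ spectra compared in Refs. [4,8]. Their shares of the total rate are

$$
X=\|a_S\|_R^2,\qquad Y=\|a'_S\|_R^2 .
\tag{10}
$$

Equation (6) becomes

$$
2\mathcal A_0^S=2a_S+a'_S-c_S .
\tag{11}
$$

### A. What the $D^0$ Dalitz plot alone implies

Take any amplitude $a$. Set $c=2a_S+a'_S$ on $R$ and extend it to $PR$ by symmetry, which is possible because the strips are disjoint. By Sec. II A this is an allowed amplitude, and it has $\mathcal A_0^S=0$ throughout $R$. *Every $K_S^0K^+K^-$ distribution is thus compatible with isospin and a vanishing isoscalar $S$ wave near threshold.*

A common $a_0(980)$ final-state interaction does not force the two spectra to coincide either. It multiplies $a_S$ and $a'_S$ by the same factor, but the two production amplitudes may be different regular functions of $s_1$. Only the logarithmic slopes in the kaon momentum, taken at threshold, must then agree.

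A simple example shows that the effect is large. Take $a=h(s_1)-0.6\,h(s_2)$, where $h$ is the $a_0(980)$ function of Eq. (A1). This amplitude has no $f_0$ term. At a helicity angle of $90^\circ$, the ratio of the $\bar K^0K^+$ and $K^+K^-$ densities is

$$
\left|\frac{y-0.6}{1-0.6\,y}\right|^2,\qquad
y=\frac{h\big((M^2+3m^2-s)/2\big)}{h(s)} .
\tag{12}
$$

One finds $y=0.057+0.150i$ at $\sqrt s=1.00$ GeV and $y=0.252+0.166i$ at 1.05 GeV. The ratio falls from 0.34 to 0.20. It is close to $1/4$ on average, and the normalized spectra cross in the same direction as those of Ref. [8].

### B. Optimal bound from the $D^+$ rate

The amplitude $c$ that cancels the isoscalar wave has a cost in the $D^+$ width. Let $\zeta\le1$ be the fraction of $D^+\to K_S^0K_S^0K^+$ events in $R\cup PR$. Since $c$ is symmetric and the strips are disjoint, Eq. (4) gives

$$
\|c_S\|_R^2\le\|c\|_R^2=\zeta\,r_+ .
\tag{13}
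$$

Define the measurable quantity

$$
W=\big\|\,2|a_S|-|a'_S|\,\big\|_R\ \ge\ 2\sqrt X-\sqrt Y .
\tag{14}
$$

At each point $|2a_S+a'_S|\ge\big|2|a_S|-|a'_S|\big|$. The triangle inequality applied to Eq. (11) therefore yields our main result:

$$
\boxed{\;\|\mathcal A_0^S\|_R\ \ge\ \frac{W-\sqrt{\zeta r_+}}{2}\ \ge\ \sqrt X-\frac{\sqrt Y+\sqrt{r_+}}{2}\;}
\tag{15}
$$

It holds for all line shapes and phases and for any number of partial waves. It does not assume the isobar form (7).

*The first bound, with $\zeta=1$, is optimal given the flavor-tagged Dalitz density, the two $S$-wave spectra and $r_+$.* To prove this, start from any $a$ that reproduces the density and the spectra. On $PR$, multiply it by an $s_2$-dependent phase that makes $a'_S$ antiparallel to $a_S$. None of the inputs changes, and $v=2a_S+a'_S$ now has $\|v\|_R=W$.

Next set $c=\xi v$ on $R$, with $\xi=\min(1,\sqrt{r_+}/W)$, and extend it symmetrically to $PR$. If $W<\sqrt{r_+}$, place the remaining $D^+$ rate in a symmetric function supported outside both strips. The resulting amplitudes are allowed by Sec. II A and have the prescribed $r_+$. They satisfy

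$$
\|\mathcal A_0^S\|_R=\tfrac12(1-\xi)W=\tfrac12\max\big(W-\sqrt{r_+},\,0\big),
\tag{16}
$$

so the bound is attained.

The inequality in Eq. (14) is an equality when the two spectra are proportional and $Y\le4X$. A difference of shapes therefore strengthens the bound, but most of the information is in the absolute sizes of the spectra. In particular,

$$
\mathcal A_0^S=0\ \text{on }R\quad\Longrightarrow\quad r_+\ge\big(2\sqrt X-\sqrt Y\big)^2 .
\tag{17}
$$

### C. Relation to the $f_0(980)$

The amplitude $\mathcal A_0^S$ includes projections of crossed-channel terms. One may ask whether these could saturate Eq. (15) without any isoscalar resonance. Two-body unitarity forbids this.

Let $k$ be the kaon momentum in the pair rest frame. We use the standard representation [14] of the coupled isoscalar production amplitudes,

$$
\mathbf A=(1-i\mathcal K\rho)^{-1}\mathbf p .
$$

Here $\rho$ is the diagonal phase-space matrix, and $\mathcal K$ and $\mathbf p$ are even in $k$. Reversing $k$ changes only the sign of the element $\rho_K$. Subtracting the equations for $k$ and $-k$ gives

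$$
A_K(k)-A_K(-k)=2i\rho_KT_{KK}\,A_K(-k),\qquad T=(1-i\mathcal K\rho)^{-1}\mathcal K .
$$

Thus $\mathcal A_0^S(k)=S_{KK}\,\mathcal A_0^S(-k)$, where $S_{KK}=1+2i\rho_KT_{KK}$.

By Eqs. (6)–(8), $\mathcal A_0^S$ equals $F_0$ plus angular averages of crossed-channel terms. These averages are even in $k$, because reversing $k$ is equivalent to reversing the cosine of the helicity angle. Consequently

$$
F_0(k)-F_0(-k)=\big(1-S_{KK}^{-1}\big)\,\mathcal A_0^S(k).
\tag{18}
$$

The strong $K\bar K\to\pi\pi$ transition [15] makes $|S_{KK}|<1$ above threshold, so the bracket does not vanish. A positive bound in Eq. (15) thus requires an isoscalar term that is singular at the $K\bar K$ threshold. Its singular part is fixed by the scattering amplitude that contains the $f_0(980)$. This is the sense in which the $f_0(980)$ must be included. We do not bound its pole residue.

## IV. RESULTS AND DISCUSSION

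### A. Size of the isoscalar amplitude

We take $\sqrt\sigma=1.08$ GeV. The values of $X$ and $Y$ have not been published directly. Appendix A estimates them from the Belle yields, the $\phi$ fraction and the measured $S$-wave spectra:

$$
X=0.35\pm0.04,\qquad Y/X=0.25\pm0.05 .
\tag{19}
$$

These inputs rely on the separation of $S$ and $P$ waves, but on no assumption about isospin content.

Equation (17) would then require $r_+\ge0.79\pm0.10$, or

$$
{\rm Br}(D^+\to K_S^0K_S^0K^+)\ge(4.5\pm0.6)\times10^{-3},
\tag{20}
$$

from the threshold strips alone. The measured value for the whole Dalitz plot is $(2.54\pm0.13)\times10^{-3}$, three standard deviations lower. Equation (15) gives

$$
\|\mathcal A_0^S\|_R\ge0.11\pm0.03,\qquad
\frac{\|\mathcal A_0^S\|_R}{\|a_S\|_R}\ge0.18\pm0.05 .
\tag{21}
$$

These numbers allow every $D^+$ event to lie in the strips. A measurement giving $\zeta=1/2$ would raise the two limits to 0.20 and 0.35.

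The errors do not include doubly Cabibbo-suppressed amplitudes, of nominal relative size $\tan^2\theta_C\simeq0.05$. Nor do they include isospin breaking, which is largest between the $K^+K^-$ and $K^0\bar K^0$ thresholds; that interval holds less than a tenth of $X$. The central value in Eq. (21) would vanish if $\sqrt X$, $\sqrt Y$ and $\sqrt{r_+}$ all moved by 10% in the unfavorable direction. The numerical result should therefore be read as evidence rather than as an observation.

### B. Isobar models without the $f_0(980)$

Stronger tests are possible once line shapes are specified. Every isobar with $L>0$ averages to zero over the Dalitz plot, since its Legendre polynomial does. Equation (8) therefore gives

$$
\langle c\rangle=2\langle G+2F_1\rangle,\qquad\langle t\rangle=6\langle F_0-F_1\rangle .
$$

Using $\|f\|\ge|\langle f\rangle|$ in Eq. (4), we obtain

$$
r_+\ge2\,\big|\langle G+2F_1\rangle\big|^2,\qquad
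r_0\ge\tfrac32\,\big|\langle F_0-F_1\rangle\big|^2 .
\tag{22}
$$

Both inequalities hold for any spin content. The second is unaffected by doubly Cabibbo-suppressed production of neutral isobars, which enters the two $D^0$ modes in the same way.

For an $a_0(980)$ term with fit fraction $f$, the squared average is $\mu f$, where $\mu=|\langle h\rangle|^2/\|h\|^2$. Appendix B gives $\mu=0.62$ for the *BABAR* line shape. With the BESIII value of the $K\bar K$ coupling it is slightly larger, and we use 0.62 for both.

In the model of Ref. [4], the only Cabibbo-favored isovector terms are the $a_0(980)^0$ and $a_0(980)^+$, with fractions $f_n$ and $f_c$. Whatever their relative phase,

$$
r_+\ge2\mu\big(2\sqrt{f_n}-\sqrt{f_c}\big)^2 .
$$

In the models of Ref. [5], the only neutral scalar is the $a_0(980)^0$, so $r_0\ge\frac32\mu f_n$. Table I shows the results.

**TABLE I.** Rates implied by published models. The errors come from the fit fractions and are added linearly in the first row.

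| Model | Fit fractions (%) | Implied | Measured |
|---|---|---|---|
| *BABAR* [4] | $f_n=66.4\pm7.2$, $f_c=13.4\pm3.9$ | $r_+\ge2.0\pm0.4$ | $0.447\pm0.028$ |
| BESIII [5], three resonances | $f_n=79\pm9$ | $r_0\ge0.73\pm0.08$ | $0.160\pm0.014$ |
| BESIII [5], six resonances | $f_n=90\pm20$ | $r_0\ge0.84\pm0.19$ | $0.160\pm0.014$ |

Each model exceeds the measurement by a factor larger than four, far more than the neglected corrections can explain. Agreement would require $\mu\lesssim0.14$. These models remain usable descriptions of the $K_S^0K^+K^-$ density, but their neutral scalar term cannot be pure isovector.

Suppose that this term, $N$, is kept and reinterpreted as $F_0+F_1$. Equation (22) then gives

$$
2\|F_0\|\ge|\langle 2N+G\rangle|-\sqrt{r_+/2},\qquad
2\|F_0\|\ge|\langle N\rangle|-\sqrt{2r_0/3}.
\tag{23}
$$

At the central values, the isoscalar fit fraction must be at least 6.8% in the *BABAR* model and 3.5% in the three-resonance BESIII model.

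The later *BABAR* models [2,3] contain large $a_0(1450)$ terms that interfere with the $a_0(980)$. Equation (22) applies to them, but we have not evaluated it.

### C. The $W$-exchange amplitudes

The transition $c\bar u\to s\bar d$ produces a final state with $I=1/2$ and does not contribute to $c$. By Eq. (8), each charged isovector resonance produced by $W$ exchange must be accompanied by its neutral partner, with

$$
F_1^W=-\tfrac12G^W .
\tag{24}
$$

The neutral term arises from the creation of a $d\bar d$ pair.

The amplitudes of Ref. [8] include $W$-exchange production of the $a_0^+$ and $\rho^+$ states, but not of the $a_0^0$ and $\rho^0$. They therefore violate Eq. (24). Their $a_0^+$ amplitude is almost entirely $W$ exchange and has a fraction of 20.7% in the best fit. The missing $a_0^0$ term has one quarter of this fraction, 5.2%. This exceeds the whole $a_0^0$ fraction of that fit, 4.5%. For the two alternative fits the missing fractions are 6.5% and 10.0%. The split between $f_0$ and $a_0^0$ should be refitted with Eq. (24) imposed.

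## V. CONCLUSIONS

The $D^0\to K_S^0K^+K^-$ Dalitz plot and isospin symmetry do not by themselves give a lower limit on the isoscalar $K\bar K$ $S$ wave near threshold. Adding the rate of $D^+\to K_S^0K_S^0K^+$ gives the optimal bound (15). When this bound is positive, two-body unitarity requires the threshold singularity associated with the $f_0(980)$.

With our estimates of the spectra, the isoscalar amplitude is at least $(18\pm5)\%$ of the $K^+K^-$ $S$-wave amplitude below 1.08 GeV. This supports the conclusion of Ref. [8] by a different argument and makes it quantitative. It does not establish that the $f_0(980)$ dominates. Independently of these estimates, the isospin assignments of the models in Refs. [4,5] are incompatible with the measured three-kaon rates.

A direct determination of $X$ and $Y$, together with the $K_S^0K^+$ spectrum in the $D^+$ decay, would allow Eq. (11) to be applied bin by bin.

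## APPENDIX A: THRESHOLD FRACTIONS

The moment analysis of Ref. [4] describes the $K^+K^-$ $S$-wave spectrum with

$$
h(s)=\big[m_a^2-s-i(g_1^2\rho_{\eta\pi}+g_2^2\rho_K)\big]^{-1}.
\tag{A1}
$$

Here $\rho=2q/\sqrt s$ for channel momentum $q$, and $m_a=0.999$, $g_1=0.324$, $g_2=0.464$ GeV. In this appendix $h$ serves only to interpolate the measured spectrum.

With physical masses and GeV units, the width of the Dalitz plot at fixed $s$ is

$$
\kappa(s)=\rho_K\sqrt{(5.581-s)(1.869-s)} .
$$

The spectrum in $E=\sqrt s$ is proportional to $2E\kappa|h|^2$. At $E=1.000$, 1.020, 1.050, 1.080 and 1.100 GeV this function equals 58.5, 56.7, 40.9, 28.2 and 22.2. Table II lists its integrals. They follow from Simpson's rule, with $\rho_K$ as the variable in the first interval.

**TABLE II.** Integrals of $2E\kappa|h|^2$.

| $E$ (GeV) | threshold–1.010 | 1.010–1.033 | 1.033–1.080 | 1.080–1.100 | 1.015–1.025 |
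|---|---|---|---|---|---|
| Integral | 1.193 | 1.281 | 1.794 | 0.501 | 0.567 |

Belle [1] reports $N_{\rm ON}=72.3\times10^3$ signal events for $1.015<E<1.025$ GeV. It reports $N_{\rm OFF}=62.3\times10^3$ events in the union of $E<1.010$ GeV and $1.033<E<1.100$ GeV. The even-wave fractions in these two samples differ by $f_{\rm OFF}-f_{\rm ON}=0.769$. We identify the even waves with the $S$ wave, since the moments above $L=2$ are small [4].

From Table II, the $S$-wave yields in ON and in $R$ are 0.163 and 1.224 times that in OFF. Hence $f_{\rm ON}/f_{\rm OFF}=0.140$, which gives $f_{\rm OFF}=0.894$ and $f_{\rm ON}=0.125$. Normalizing to the $\phi$ yield,

$$
X=f_\phi\,p\;\frac{1.224\,f_{\rm OFF}N_{\rm OFF}}{(1-f_{\rm ON})N_{\rm ON}}=1.08\,f_\phi\,p .
\tag{A2}
$$

Here $f_\phi=0.45\pm0.01$ is the $\phi$ fraction [2,4,8], and $p$ is the part of it inside the ON window. A Lorentzian with the mass 1019.58 MeV and effective width 4.72 MeV of Ref. [8] gives

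$$
p=\frac1\pi\left[\arctan\frac{5.42}{2.36}+\arctan\frac{4.58}{2.36}\right]=0.72 .
\tag{A3}
$$

Thus $X=0.35$.

We assign a 4% uncertainty to $p$ for the shape of the tails. The alternative value $f_{\rm OFF}-f_{\rm ON}=0.730$ in Ref. [1] changes $X$ by 6%. We assign a further 8% to efficiency variations and the interpolation. The last figure and the one for $p$ are our own estimates. The total uncertainty is 11%.

Reference [8] finds the $\bar K^0K^+$ spectrum near threshold to be about four times lower than the $K^+K^-$ one, with a ratio that tends to fall as the mass increases. Reference [4] finds similar shapes up to about 1.1 GeV. We adopt $Y/X=0.25$ with a 20% uncertainty. Higher waves in the $\bar K^0K^+$ spectrum can only overestimate $Y$, which weakens the bound.

## APPENDIX B: AVERAGE OF THE $a_0(980)$ FUNCTION

The average of a function of $s$ has the weight $\kappa(s)$. We put $s=1.4221-0.4472\cos\theta$ and use the Gauss–Chebyshev nodes $\theta_j=j\pi/8$. The weights are proportional to $\sin^2\theta_j\sqrt{(5.581-s_j)/s_j}$.

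**TABLE III.** Nodes, normalized weights and values of Eq. (A1), in GeV units.

| $s_j$ | Weight | ${\rm Re}\,h$ | ${\rm Im}\,h$ |
|---|---|---|---|
| 1.009 | 0.045 | −0.90 | 9.02 |
| 1.106 | 0.145 | −3.23 | 4.42 |
| 1.251 | 0.230 | −2.64 | 1.86 |
| 1.422 | 0.247 | −1.92 | 0.91 |
| 1.593 | 0.195 | −1.48 | 0.54 |
| 1.738 | 0.107 | −1.23 | 0.38 |
| 1.835 | 0.030 | −1.11 | 0.31 |

Table III gives $\langle h\rangle=-2.05+1.86i$ and $\|h\|^2=12.3$, so $\mu=0.62$. The BESIII coupling [5] corresponds to $g_2^2=3.77^2/16\pi=0.283$ GeV². With this value and the other parameters unchanged, the same sums give $\langle h\rangle=-1.83+1.85i$, $\|h\|^2=10.4$ and $\mu=0.65$.
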